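\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=.9in]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\Aval}{\mathcal{A}}
\newcommand{\Bval}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\Tmix}{T_{\mathrm{mix}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Randomly coloring planar graphs in $O(n\log n)$ steps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hayes, Vera and Vigoda proved that the Glauber dynamics for $k$-colorings of a planar graph of large maximum degree $\Delta$ mixes in $O(n^3\log^9 n)$ steps when $k>100\Delta/\log\Delta$. We give a short, self-contained proof of a stronger statement: $O(n\log n)$ steps suffice when $k\ge 10\Delta/\ln\Delta$. The proof covers all graphs whose adjacency matrix has operator norm at most $\Delta^{1-\eps}$, with $4\eps^{-1}$ in place of $10$.

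The difficulty is that the disagreements of a coupling may concentrate on colorings in which some vertices are nearly frozen. We show that any such concentration forces a large Dirichlet form. When disagreements are measured in an $L^q$ norm, the same Dirichlet form makes them decay faster, and this pays for the frozen vertices.
\end{abstract}

\section{Introduction}

Sampling a uniformly random proper $k$-coloring of a graph is a standard test for techniques that bound the convergence of Markov chains. The chain studied most is the (heat-bath) \emph{Glauber dynamics}. In each step it picks a uniformly random vertex and gives it a uniformly random color among those that none of its neighbors has.

For an $n$-vertex graph of maximum degree $\Delta$, this chain is conjectured to mix in $O(n\log n)$ steps once $k\ge\Delta+2$. Jerrum \cite{Jerrum} proved rapid mixing for $k>2\Delta$. For large $\Delta$, recent work gives polynomial mixing for $k\ge(1+1/e+\delta)\Delta$ on all graphs \cite{Yang}, and for $k\ge(1+\delta)\Delta$ on graphs of girth at least five \cite{ChenLiu}. In all of these results every vertex has many available colors in every coloring.

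Sparse graphs allow fewer colors. Hayes \cite{Hayes} used the operator norm of the adjacency matrix to handle planar graphs with $\Delta+O(\sqrt\Delta)$ colors. On complete trees, $O(n\log n)$ mixing holds down to $k=(1+o(1))\Delta/\ln\Delta$ \cite{SlyZhang} and fails for smaller leading constants \cite{TVVY}. When $k<\Delta$, however, a vertex can be \emph{frozen}, meaning that its neighbors leave it only one color. For constant $\Delta$ this can happen at a constant fraction of the vertices of a typical coloring.

Hayes, Vera and Vigoda \cite{HVV} overcame this obstacle for planar graphs by introducing the \emph{level-set dynamics}. It is specified by a partition $V=L_0\cup\dots\cup L_\ell$. One \emph{scan} visits the parts in order and makes $|L_j|\log\Delta$ Glauber updates at random vertices of $L_j$. Their main theorem is the following.

\begin{theorem}[\cite{HVV}]\label{thm:HVV}
Let $G$ be planar, with maximum degree $\Delta$ larger than an absolute constant, and let $k>100\Delta/\log\Delta$.
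\begin{enumerate}
\item[(i)] For some partition of $V$ into $O(\log n)$ parts, computable in time $O(n^3)$, the level-set dynamics mixes in $O(\log n)$ scans, that is, in $O(n\log n\log\Delta)$ updates.
\item[(ii)] The Glauber dynamics mixes in $O(n^3\log^9 n)$ steps.
\end{enumerate}
\end{theorem}

Their proof follows paths of disagreement and shows that the vertices on a path freeze almost independently. This requires an adversarial version of the dynamics and a structural lemma that deletes edges from the planar graph. A comparison argument then gives (ii). We know of no later proof, and \cite{HVV} is still the result quoted for planar graphs in \cite{Yang}.

We avoid all of these steps by analyzing the Glauber dynamics directly.

\begin{theorem}\label{thm:main}
For every $0<\eps\le 1/2$ there is a $\Delta_0$ with the following property. Let $G$ have $n$ vertices, maximum degree $\Delta\ge\Delta_0$ and operator norm $\rho\le\Delta^{1-\eps}$, and let $k\ge 4\eps^{-1}\Delta/\ln\Delta$. Then the Glauber dynamics is ergodic and
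$\Tmix\le\lceil 6\eps^{-1}n\ln(8n)\rceil$.
\end{theorem}

\begin{corollary}\label{cor:planar}
If $G$ is planar, $\Delta$ is larger than an absolute constant, and $k\ge10\Delta/\ln\Delta$, then $\Tmix\le\lceil 15\,n\ln(8n)\rceil$.
\end{corollary}

The corollary contains both parts of Theorem~\ref{thm:HVV}. It improves the bound in (ii). It also shows that (i) holds for the partition with the single part $V$, for which the level-set dynamics is the Glauber dynamics, and it saves the factor $\log\Delta$ in the number of updates. We therefore have no need for the eigenvector partition by which \cite{HVV} establish (i), and we do not analyze it. Theorem~\ref{thm:main} also extends the other theorem of \cite{HVV}, on graphs of small operator norm, which assumes $\Delta=\Omega(\log^{1+\eps}n)$.

The proof couples an arbitrary copy $X_t$ of the chain with a stationary copy $Y_t$. For each vertex we regard the probability of a disagreement there as a function of $Y_t$. If this function is nearly constant, disagreements see a typical coloring and rarely spread. If it is concentrated on nearly frozen colorings, then it must be rough, and the updates reduce its $L^q$ norm quickly. A single inequality about the uniform distribution, Lemma~\ref{lem:unif}, balances the two cases.

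Several ingredients come from earlier work. The coupling is Jerrum's \cite{Jerrum}. Coupling with a stationary copy is due to Hayes and Vigoda \cite{HV}, and weighting the vertices by means of the operator norm is due to Hayes \cite{Hayes}. Propagating ``local uniformity'' upward through a sparse graph is the idea of \cite{HVV}, and the arithmetic-geometric mean estimate for available colors is from Dyer and Frieze \cite{DyerFrieze}. Our induction uses only a mean and no concentration bound, in the spirit of the counting arguments of Hurley and Pirot \cite{HurleyPirot} and Martinsson \cite{Martinsson}. Three analytic devices are also standard: localization by a cutoff function \cite{CFKS}, the Cauchy--Schwarz step behind transportation-information inequalities \cite{GLWY}, and interpolation inequalities of Beckner type \cite{LatalaO}. We prove everything we use, apart from textbook facts.

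Section~\ref{sec:prelim} fixes notation and parameters. Section~\ref{sec:coupling} states the local uniformity inequality and derives all of the results above from it. Section~\ref{sec:unif} proves the inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

Let $\Omega$ be the set of proper $k$-colorings of $G=(V,E)$, and let $\pi$ be the uniform distribution on $\Omega$. For $y\in\Omega$ and $v\in V$, write
\[
\Aval_y(v)=[k]\setminus y(N(v)),\qquad a_v(y)=|\Aval_y(v)|.
\]
We have $a_v\ge1$ because $y(v)\in\Aval_y(v)$. Expectations $\E[f]$ and norms $\|f\|_q$ of functions on $\Omega$ are taken under $\pi$, and $\|f\|$ means $\|f\|_2$.

Let $P_z$ be the transition matrix of an update at the vertex $z$, so that the Glauber dynamics is $P=\frac1n\sum_zP_z$. The matrix $P_z$ is symmetric and averages a function over the available colors of $z$. Hence it is the orthogonal projection onto the functions that do not depend on the color of $z$. The complementary projection and the Dirichlet form are
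\[
Q_z=I-P_z,\qquad \cE(f)=\sum_{z\in V}\|Q_zf\|^2 .
\]

\subsection{Mixing Time and Jerrum's Coupling}

The mixing time $\Tmix$ is the least $t$ such that $P^t(x,\cdot)$ is within total variation distance $1/4$ of $\pi$ for all $x\in\Omega$. If $(X_t,Y_t)$ is a coupling of two copies of the chain with $X_0=x$ and $Y_0\sim\pi$, this distance is at most $\Pr[X_t\ne Y_t]$.

From the state $(x,y)$, Jerrum's coupling updates the same random vertex $v$ in both copies. The new colors $c_X$ and $c_Y$ are coupled maximally: each color in $\Aval_x(v)\cap\Aval_y(v)$ is given to both copies with probability $1/\max\{a_v(x),a_v(y)\}$. We claim that for every $c\in\Aval_y(v)$,
\begin{equation}\label{eq:jerrum}
\Pr[c_X\ne c_Y\mid c_Y=c]\le\sum_{u\in N(v)}\ind{x(u)\ne y(u)}\Big(\ind{x(u)=c}+\frac1{a_v(y)}\Big).
\end{equation}
If $c\notin\Aval_x(v)$, some neighbor $u$ has $x(u)=c\ne y(u)$, so the right side is at least $1$. Otherwise the left side equals $1-a_v(y)/\max\{a_v(x),a_v(y)\}$, which is at most $|\Aval_x(v)\setminus\Aval_y(v)|/a_v(y)$. Each color in $\Aval_x(v)\setminus\Aval_y(v)$ is $y(u)$ for some neighbor $u$ with $x(u)\ne y(u)$, and \eqref{eq:jerrum} follows.

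\subsection{Operator Norm}\label{sec:norm}

Let $A$ be the adjacency matrix of $G$ and let $\rho$ be its operator norm, which is its largest eigenvalue. We need three facts.

First, every $U\subseteq V$ spans $\frac12\mathbf 1_U^TA\mathbf 1_U\le\frac12\rho|U|$ edges. By repeatedly removing a vertex of minimum degree, we can therefore order $V$ so that each vertex has at most $\rho$ later neighbors. Fix such an order. Call the later neighbors of $v$ its \emph{up-neighbors} and the earlier ones its \emph{down-neighbors}, and let $N^-(v)$ be the set of down-neighbors. Greedy coloring in the reverse order shows that $\Omega\neq\emptyset$ when $k>\rho$.

Second, the vector $w=\sum_{j\ge0}(A/2\rho)^j\mathbf 1$ satisfies
\begin{equation}\label{eq:weights}
w_v\ge1,\qquad \sum_{v\in V}w_v\le 2n,\qquad \sum_{v\in N(u)}w_v\le2\rho\, w_u .
\end{equation}
The last two bounds follow from $\mathbf 1^TA^j\mathbf 1\le\rho^jn$ and $Aw=2\rho(w-\mathbf 1)$.

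Third, a planar graph has $\rho\le2\sqrt{5\Delta}$. By Euler's formula, the removal procedure above leaves each vertex with at most five up-neighbors. So for $s=\sqrt{\Delta/5}$ and $x\in\mathbb R^V$,
\[
x^TAx\le\sum_{v}\sum_{u\in N^-(v)}\big(s\,x_u^2+x_v^2/s\big)\le(5s+\Delta/s)\,x^Tx=2\sqrt{5\Delta}\;x^Tx .
\]

\subsection{Parameters}

From now on assume the hypotheses of Theorem~\ref{thm:main}, and set
\[
m=\Delta^{1-\eps/3},\qquad \theta=\frac{2\Delta}{m^2},\qquad \kappa=\frac\eps3,\qquad q=\frac1{1-\kappa}\in(1,2).
\]
We think of a vertex with fewer than about $m$ available colors as nearly frozen. Choose $\Delta_0$ so large that
\begin{gather}
ke^{-\Delta/k}\ge6m,\qquad \frac{\rho+1}{m}\le\frac m\Delta,\qquad 4\rho\le m,\qquad \Delta\theta^2\le m,\qquad \frac2m\le\theta\le1,\label{eq:par}\\
8\rho\,(2\theta)^{1/q}\le\kappa.\label{eq:par2}
\end{gather}
This is possible because $ke^{-\Delta/k}\ge4\Delta^{1-\eps/4}/(\eps\ln\Delta)$, $\rho\le\Delta^{1-\eps}$ and $\theta=2\Delta^{-1+2\eps/3}$. In particular, the left side of \eqref{eq:par2} is at most $32\Delta^{-2\eps^2/9}$.

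\section{The Coupling Argument}\label{sec:coupling}

\subsection{Setup}

Run Jerrum's coupling from an arbitrary $X_0\in\Omega$ and from $Y_0\sim\pi$. Then $Y_t\sim\pi$ for all $t$. Let $D_t$ be the set of vertices at which $X_t$ and $Y_t$ differ, and define
\[
h_{t,v}(y)=\Pr[v\in D_t\mid Y_t=y],\qquad \Phi_t=\sum_{v\in V}w_v\|h_{t,v}\|_q .
\]
With $q=1$, this would be the usual expected weight of the disagreements. With $q>1$, it also penalizes correlation between the disagreements and $Y_t$.

\begin{lemma}\label{lem:contract}
For all $t\ge0$, we have $\Phi_{t+1}\le\big(1-\frac{\kappa}{2n}\big)\Phi_t$.
\end{lemma}

We first deduce the results of the introduction from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:weights}, $\Phi_0\le2n$ and
\[
\Pr[X_t\ne Y_t]\le\sum_v\E[h_{t,v}]\le\Phi_t\le2n\,e^{-\eps t/(6n)} .
\]
Thus the chain converges to $\pi$ from every initial coloring, so it is ergodic. The right side is at most $1/4$ once $t\ge6\eps^{-1}n\ln(8n)$.
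\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planar} and Theorem~\ref{thm:HVV}]
A planar graph with large $\Delta$ has $\rho\le2\sqrt{5\Delta}\le\Delta^{3/5}$. Theorem~\ref{thm:main} with $\eps=2/5$ gives the corollary, and hence Theorem~\ref{thm:HVV}(ii). For (i), take the partition $L_0=V$. A scan then consists of $n\log\Delta\ge n$ steps of the Glauber dynamics, so $O(\log n)$ scans suffice.
\end{proof}

Lemma~\ref{lem:contract} rests on the following local uniformity property, which is proved in Section~\ref{sec:unif}.

\begin{lemma}\label{lem:unif}
For every $v\in V$ and every $f:\Omega\to\mathbb R$,
\[
\E\big[f^2/a_v\big]\le2\theta\big(\|f\|^2+\cE(f)\big).
\]
\end{lemma}

For $f\equiv1$ this says that $v$ usually has many available colors. In general, it says that the same remains true after reweighting $\pi$ by $f^2$, unless $\cE(f)$ is large.

\subsection{Contraction of the Disagreements}

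For a function $h\ge0$ on $\Omega$, put $f=h^{q/2}$, so that $\|f\|^2=\|h\|_q^q$. Define
\[
S(h)=\|h\|_q\Big(1+\frac{\cE(f)}{\|f\|^2}\Big),
\]
with $S(0)=0$. The next two lemmas bound both the decay and the creation of disagreements in terms of $S$.

\begin{lemma}\label{lem:decay}
For every $h\ge0$ and $v\in V$, we have $\sum_{z\ne v}\|P_zh\|_q\le n\|h\|_q-\kappa S(h)$.
\end{lemma}

\begin{proof}
Assume $h\ne0$ and let $e_z=\|Q_zf\|^2/\|f\|^2\in[0,1]$. We have $h=f^{2(q-1)/q}(f^2)^{(2-q)/q}$, and the exponents $2(q-1)/q$ and $(2-q)/q$ sum to $1$. H\"older's inequality and the weighted arithmetic-geometric mean inequality give, pointwise,
\[
(P_zh)^q\le\big((P_zf)^2\big)^{q-1}\big(P_z(f^2)\big)^{2-q}\le(q-1)(P_zf)^2+(2-q)P_z(f^2).
\]
Take expectations and use $\|P_zf\|^2=(1-e_z)\|f\|^2$ to get $\|P_zh\|_q^q\le(1-(q-1)e_z)\|h\|_q^q$. Since $(1-s)^{1/q}\le1-s/q$ and $(q-1)/q=\kappa$, this yields $\|P_zh\|_q\le(1-\kappa e_z)\|h\|_q$. Finally,
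\[
\sum_{z\ne v}(1-\kappa e_z)=n-(1-\kappa e_v)-\kappa\sum_ze_z\le n-\kappa\Big(1+\sum_ze_z\Big),
\]
because $e_v\le1$ and $\kappa\le1/2$.
\end{proof}

Now fix $t$ and abbreviate $h_v=h_{t,v}$. Let $z_t$ be the vertex updated in the step from $t$ to $t+1$, and let
\[
r_v(y)=\Pr[v\in D_{t+1}\mid Y_{t+1}=y,\ z_t=v].
\]

\begin{lemma}\label{lem:create}
For every $v\in V$, we have $\|r_v\|_q\le2(2\theta)^{1/q}\sum_{u\in N(v)}S(h_u)$.
\end{lemma}

\begin{proof}
Condition throughout on $z_t=v$. Given $Y_t=y$, the new color $c_Y$ is uniform on $\Aval_y(v)$ and independent of $X_t$. Averaging \eqref{eq:jerrum} over $X_t$ therefore gives
\[
\Pr[v\in D_{t+1}\mid Y_t=y,\ c_Y=c]\le\sum_{u\in N(v)}\beta_u(y,c),
\]
where
\[
\beta_u(y,c)=\Pr[u\in D_t,\ X_t(u)=c\mid Y_t=y]+\frac{h_u(y)}{a_v(y)} .
\]
The sum of $\beta_u(y,c)$ over $c\in\Aval_y(v)$ is at most $2h_u(y)$, so the sum of the $q$-th powers is at most $2^qh_u(y)^q$. By Lemma~\ref{lem:unif} with $f=h_u^{q/2}$,
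\[
\E\big[\beta_u(Y_t,c_Y)^q\big]\le2^q\,\E\big[h_u^q/a_v\big]\le2^q\cdot2\theta\big(\|f\|^2+\cE(f)\big)\le2^q\cdot2\theta\,S(h_u)^q .
\]
The coloring $Y_{t+1}$ has law $\pi$ and is a function of $(Y_t,c_Y)$. Hence
$r_v(Y_{t+1})\le\sum_{u\in N(v)}\E[\beta_u(Y_t,c_Y)\mid Y_{t+1}]$.
The lemma follows from the triangle inequality, since conditional expectation does not increase $L^q$ norms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
An update at $z\ne v$ does not change either color of $v$. Since $P_z$ is symmetric and $\pi$ is uniform,
\[
\Pr[v\in D_{t+1},\ Y_{t+1}=y'\mid z_t=z]=\sum_y\pi(y)h_v(y)P_z(y,y')=\pi(y')\,(P_zh_v)(y').
\]
For $z=v$ the same probability is $\pi(y')r_v(y')$. Thus $h_{t+1,v}=\frac1n\big(r_v+\sum_{z\ne v}P_zh_v\big)$. The triangle inequality and Lemmas~\ref{lem:decay} and~\ref{lem:create} give
\[
\|h_{t+1,v}\|_q\le\|h_v\|_q-\frac\kappa nS(h_v)+\frac{2(2\theta)^{1/q}}n\sum_{u\in N(v)}S(h_u).
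\]
Multiply by $w_v$ and sum over $v$. Using \eqref{eq:weights}, then \eqref{eq:par2} and $S(h_v)\ge\|h_v\|_q$, we obtain
\[
\Phi_{t+1}\le\Phi_t-\frac{\kappa-4\rho(2\theta)^{1/q}}n\sum_vw_vS(h_v)\le\Big(1-\frac\kappa{2n}\Big)\Phi_t.\qedhere
\]
\end{proof}

\section{Local Uniformity}\label{sec:unif}

It remains to prove Lemma~\ref{lem:unif}. We work with the colors left free by the down-neighbors alone:
\[
\Bval_y(v)=[k]\setminus y(N^-(v)),\qquad b_v(y)=|\Bval_y(v)| .
\]
Since $v$ has at most $\rho$ up-neighbors, $\Aval_y(v)\subseteq\Bval_y(v)$ and $b_v-\rho\le a_v\le b_v$. As a smoothed indicator that $v$ is nearly frozen we use
\[
\chi_v=\min\big\{1,\ \max\{0,\ 2-b_v/m\}\big\}.
\]
It equals $1$ when $b_v\le m$ and $0$ when $b_v\ge2m$. Recoloring a vertex $z$ changes $b_v$ by at most one, and only if $z\in N^-(v)$. Hence
\begin{equation}\label{eq:lip}
|Q_z\chi_v|\le\ind{z\in N^-(v)}/m .
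\end{equation}

\subsection{The Mean Number of Free Colors}

The first lemma is the Dyer--Frieze estimate for a reweighted measure. It has one error term for nearly frozen down-neighbors and one for the roughness of the weight.

\begin{lemma}\label{lem:mean}
For every $v\in V$ and every $g:\Omega\to\mathbb R$,
\[
\E[b_v\,g^2]\ge4m\|g\|^2-\sum_{u\in N^-(v)}\Big(\|\chi_ug\|^2+\frac\Delta m\|Q_ug\|^2\Big).
\]
\end{lemma}

\begin{proof}
List $N^-(v)$ from latest to earliest as $u_1,\dots,u_d$. Define the following functions of $y\in\Omega$, for $u\in V$, $c\in[k]$ and $0\le j\le d$:
\[
p_u(c)=\frac{\ind{c\in\Bval_y(u)}}{b_u+1},\qquad
Z_j=\sum_{c\in[k]}\ \prod_{i\le j}\ind{y(u_i)\ne c}\ \prod_{i>j}\big(1-p_{u_i}(c)\big).
\]
Then $Z_d=b_v$. Also $\prod_c(1-p_u(c))=(1+1/b_u)^{-b_u}\ge1/e$ for every $u$. So by the arithmetic-geometric mean inequality and \eqref{eq:par}, every coloring satisfies
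\begin{equation}\label{eq:Z0}
Z_0\ge k\prod_{i}\prod_c\big(1-p_{u_i}(c)\big)^{1/k}\ge ke^{-\Delta/k}\ge6m .
\end{equation}

Fix $1\le j\le d$, write $u=u_j$, and let
\[
R(c)=\prod_{i<j}\ind{y(u_i)\ne c}\ \prod_{i>j}\big(1-p_{u_i}(c)\big)\in[0,1],\qquad \zeta=R(y(u))\in[0,1].
\]
For $i>j$, the function $p_{u_i}(c)$ depends only on vertices earlier than $u_i$, and these are earlier than $u$. Therefore $R(c)$ does not depend on the color of $u$, and $P_u\zeta=\sum_{c\in\Aval_y(u)}R(c)/a_u$. Since $p_u(c)=1/(b_u+1)\le1/a_u$ for $c\in\Aval_y(u)$, we get
\[
Z_{j-1}-Z_j=\zeta-\sum_cR(c)p_u(c)\le Q_u\zeta+\sum_{c\in\Aval_y(u)}R(c)\Big(\frac1{a_u}-\frac1{b_u+1}\Big)\le Q_u\zeta+1-\frac{a_u}{b_u+1}.
\]
If $b_u\le m$ then $\chi_u=1$. If $b_u>m$ then $1-a_u/(b_u+1)\le(\rho+1)/m\le m/\Delta$. In both cases,
\[
Z_{j-1}-Z_j\le Q_u\zeta+\chi_u^2+m/\Delta .
\]
The function $Q_u\zeta$ is at most $1$ in absolute value. It is orthogonal to $(P_ug)^2$, which does not depend on the color of $u$. By Cauchy--Schwarz,
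\[
\E[(Q_u\zeta)\,g^2]=\E\big[(Q_u\zeta)(g-P_ug)(g+P_ug)\big]\le2\|Q_ug\|\,\|g\|\le\frac m\Delta\|g\|^2+\frac\Delta m\|Q_ug\|^2 .
\]
Combining the last two displays,
\[
\E[(Z_{j-1}-Z_j)\,g^2]\le\frac{2m}\Delta\|g\|^2+\|\chi_ug\|^2+\frac\Delta m\|Q_ug\|^2 .
\]
Sum over the $d\le\Delta$ values of $j$ and use \eqref{eq:Z0}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:unif}}

We apply Lemma~\ref{lem:mean} to a function supported where $b_v\le2m$, and use induction along the order. To record how much each vertex $z$ is charged in the induction, define recursively
\[
\omega(v,z)=\ind{z\in N^-(v)}+\frac2m\sum_{u\in N^-(v)}\omega(u,z).
\]
Equivalently, each increasing path from $z$ to $v$ with $j\ge1$ edges contributes $(2/m)^{j-1}$. There are at most $\rho^{j-1}$ such paths, since each step goes to an up-neighbor and the last step is forced. As $4\rho\le m$,
\begin{equation}\label{eq:omega}
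0\le\omega(v,z)\le\sum_{j\ge1}(2\rho/m)^{j-1}\le2 .
\end{equation}

\begin{lemma}\label{lem:frozen}
For every $v\in V$ and every $f:\Omega\to\mathbb R$,
\[
\|\chi_vf\|^2\le\theta^2\|f\|^2+\theta\sum_{z\in V}\omega(v,z)\|Q_zf\|^2 .
\]
\end{lemma}

\begin{proof}
Assume the statement for all vertices earlier than $v$ and all functions; this is vacuous for the first vertex. Let $g=\chi_vf$. Since $g$ vanishes where $b_v\ge2m$, we have $\E[b_vg^2]\le2m\|g\|^2$. Use Lemma~\ref{lem:mean}, and then apply the induction hypothesis to the function $g$ at each $u\in N^-(v)$:
\begin{align*}
2m\|g\|^2&\le\sum_{u\in N^-(v)}\Big(\|\chi_ug\|^2+\frac\Delta m\|Q_ug\|^2\Big)\\
&\le\Delta\theta^2\|g\|^2+\sum_z\Big(\theta\sum_{u\in N^-(v)}\omega(u,z)+\frac\Delta m\ind{z\in N^-(v)}\Big)\|Q_zg\|^2 .
\end{align*}
Since $\theta=\frac\Delta m\cdot\frac2m$, the coefficient of $\|Q_zg\|^2$ equals $\frac\Delta m\omega(v,z)$. Since $\Delta\theta^2\le m$, the first term can be absorbed on the left. This leaves
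\begin{equation}\label{eq:absorbed}
\|g\|^2\le\frac\theta2\sum_z\omega(v,z)\|Q_zg\|^2 .
\end{equation}

To return from $g$ to $f$, write $f=Q_zf+P_zf$. As $P_zf$ does not depend on the color of $z$, we have $Q_zg=Q_z(\chi_vQ_zf)+(Q_z\chi_v)P_zf$. By \eqref{eq:lip} and $0\le\chi_v\le1$,
\[
\|Q_zg\|^2\le2\|Q_zf\|^2+\frac2{m^2}\ind{z\in N^-(v)}\,\|f\|^2 .
\]
Substitute this into \eqref{eq:absorbed}. By \eqref{eq:omega}, the total coefficient of $\|f\|^2$ is at most $\frac\theta2\cdot2\Delta\cdot\frac2{m^2}=\theta^2$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
If $b_v\le m$ then $\chi_v=1$. Otherwise $a_v\ge m-\rho\ge m/2$. Thus $1/a_v\le2/m+\chi_v^2$ in every coloring. Lemma~\ref{lem:frozen}, \eqref{eq:omega} and \eqref{eq:par} give
\[
\E[f^2/a_v]\le\Big(\frac2m+\theta^2\Big)\|f\|^2+2\theta\,\cE(f)\le2\theta\big(\|f\|^2+\cE(f)\big).\qedhere
\]
\end{proof}

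\section{Concluding Remarks}

Planarity was used only to bound $\rho$. The computation in Section~\ref{sec:norm} gives $\rho\le2\sqrt{d\Delta}$ for every $d$-degenerate graph, so Corollary~\ref{cor:planar} holds for every class of bounded degeneracy, with $\Delta_0$ depending on the class.

Taking $\eps$ close to $1/2$ lowers the constant $10$ to any constant above $8$. On complete trees the threshold for $O(n\log n)$ mixing is at the constant $1$ \cite{SlyZhang,TVVY}, and it would be interesting to know whether the same is true for all planar graphs.

\end{document}
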